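\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\bU}{\mathbf{U}}
\DeclareMathOperator{\sech}{sech}
\numberwithin{equation}{section}

\begin{document}
\title{Asymptotic stability of the $\phi^4$ kink on a wormhole spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\phi^4$ equation on a $3+1$ dimensional wormhole with throat radius $a$ has a static kink. Formal and numerical evidence for its asymptotic stability is available in spherical symmetry, when it has a single internal mode. We prove that, for every $a$ outside a countable set, the kink is asymptotically stable under all small finite energy perturbations. No symmetry, spectral condition or Fermi Golden Rule is assumed. The number of internal modes is unbounded as $a$ grows, most of them are degenerate, and they couple to the continuous spectrum at arbitrarily high order. We reduce each coupling to a single scalar, and show that this scalar is generically non--zero by continuing it analytically to the flat limit.
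\end{abstract}
\maketitle

\section{Introduction: the $\phi^4$ kink in flat and curved spacetime}

We begin by recalling what is known about the stability of the kink, fixing notation as we go. Let $W(\phi)=\frac12(1-\phi^2)^2$. On $\R^{1,1}$ the equation $\phi_{tt}=\phi_{rr}-W'(\phi)$ has the static solution $\Phi_0(r)=\tanh r$, the flat kink. The wormhole of Ellis \cite{Ellis} and Bronnikov \cite{Bronnikov} is the static spacetime whose spatial slice $\Sigma=\R\times S^2$ has metric $dr^2+\rho^2d\Omega^2$, where $\rho=\sqrt{r^2+a^2}$. There the equation reads
\begin{equation}\label{eom}
\phi_{tt}=\Delta_\Sigma\phi-W'(\phi),\qquad \Delta_\Sigma=\p_r^2+b\,\p_r+\rho^{-2}\Delta_{S^2},\qquad b=\frac{2r}{\rho^2}.
\end{equation}
Waterhouse \cite{W} found that it has a static kink $\Phi(r)$, which joins the vacua $\phi=\pm1$ at the two ends.

\subsection{Linear stability}
Perturbations of the flat kink are governed by $L^\flat=-\p_r^2+W''(\Phi_0)$. Its spectrum is $\{0,3\}\cup[4,\infty)$, and its eigenfunctions are $\Phi_0'=\sech^2r$ and $Y=\sech r\tanh r$. On the wormhole the corresponding operator is $H=-\Delta_\Sigma+W''(\Phi)$. An eigenfunction of $H$ with eigenvalue $\omega^2<4$ is called an \textit{internal mode}. The main theorem of \cite{W} is that $H$ has no negative eigenvalues in the spherically symmetric sector.

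\subsection{Asymptotic stability}
Internal modes do not decay in the linear theory. They can only lose energy through a non--linear resonance with the continuous spectrum \cite{MM,SW}, and the condition that the relevant coupling constants are non--zero is known as the Fermi Golden Rule. For spherical perturbations and a single internal mode, a formal calculation and numerics in \cite{W} indicate decay like $t^{-1/2}$. The case of two modes is left open there. The sine--Gordon kink on the wormhole is treated in \cite{BDKK}, also formally and numerically. The rigorous results on wormholes that we know of concern other equations in symmetry classes, namely equivariant wave maps \cite{Rodriguez} and Yang--Mills fields \cite{KMon}.

On $\R^{1,1}$ the kink is asymptotically stable under odd perturbations \cite{KMM}; see \cite{CLY} for recent work on moving kinks with an internal mode. General theorems on radiation damping in flat space cover many modes \cite{BC,CMS,LLY} or a quadratic non--linearity in three dimensions \cite{LP}, but they take the Fermi Golden Rule as a hypothesis. In particular models it has been checked at low order, by explicit calculation \cite{DM} or with computer assistance \cite{LPPSS}. None of these results applies to (\ref{eom}), which has an unbounded number of degenerate modes, a quadratic non--linearity at spatial infinity, and trapped null geodesics at the throat. We prove the following.

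\begin{theo}\label{main}
There is a countable set $\mathcal E\subset(0,\infty)$, bounded away from zero, such that the following holds for each $a\notin\mathcal E$. If
\[
\delta:=\|(\phi-\Phi,\phi_t)(0)\|_{H^1\times L^2(\Sigma)}
\]
is sufficiently small, then the solution of (\ref{eom}) is global and $\|(\phi-\Phi,\phi_t)(t)\|_{H^1\times L^2(\Sigma)}\le C\delta$ for all $t$. Moreover, for every compact $\Omega\subset\Sigma$,
\[
\lim_{t\to\pm\infty}\|(\phi-\Phi,\phi_t)(t)\|_{H^1\times L^2(\Omega)}=0,\qquad
\int_\R\|\phi(t)-\Phi\|_{L^2(\Omega)}^{2N}\,dt\le C_\Omega\,\delta^2 .
\]
Here $N$ is the least integer such that $N\omega>2$ for the lowest internal frequency $\omega$, and $N=1$ if there are no internal modes.
\end{theo}

Section \ref{s:kink} collects the properties of $\Phi$ that we need. In section \ref{s:lin} we show that the internal frequencies decrease with $a$ and are generically non--resonant. In section \ref{s:fgr} we prove the Fermi Golden Rule at every order, and in section \ref{s:decay} we deduce the theorem.

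\section{The static kink}\label{s:kink}

Static spherically symmetric solutions satisfy
\begin{equation}\label{static}
\Phi''+b\Phi'=W'(\Phi).
\end{equation}
The kink and the inequality $\Phi>\Phi_0$ were obtained in \cite{W} from a mechanical analogy. We give a short proof which also yields a further bound.

\begin{prop}\label{p:kink}
Equation (\ref{static}) has exactly one odd solution which is positive for $r>0$ and tends to $1$. It has $\Phi'>0$, its derivatives are $\cO(\e^{-2|r|})$, and for $r>0$ we have $\Phi_0<\Phi<1$ and $1-\Phi\le a/\rho$.
\end{prop}

\begin{proof}
On $r>0$, with a Dirichlet condition at $0$, the function $\Phi_0$ is a strict subsolution and $1$ is a supersolution. So there is a solution strictly between them. Any two positive solutions satisfy
\[
\big(\rho^2(\Phi_1'\Phi_2-\Phi_1\Phi_2')\big)'=2\rho^2\Phi_1\Phi_2(\Phi_1^2-\Phi_2^2).
\]
On a maximal interval where $\Phi_1>\Phi_2$ the ratio $\Phi_1/\Phi_2$ is therefore increasing. It can neither return to $1$ nor tend to $1$, and uniqueness follows.

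Since $\rho^2\Phi'$ decreases on $r>0$ and $0<1-\Phi\le2\e^{-2r}$, we have $\rho^2\Phi'=-\int_r^\infty\rho^2W'(\Phi)>0$. This and (\ref{static}) give the bounds on the derivatives. Finally, $\Phi$ is a concave function of $\arctan(r/a)$, so $1-\Phi\le\frac2\pi\arcsin(a/\rho)\le a/\rho$.
\end{proof}

\subsection{Dependence on $a$ and the large $a$ limit}
On spherical harmonics of degree $\ell$, with $\mu_\ell=\ell(\ell+1)$, the operator $H$ acts as
\[
H_\ell=-\p_r^2-b\,\p_r+\frac{\mu_\ell}{\rho^2}+W''(\Phi).
\]
Let $\cX^k_\gamma$ be the Banach space of $C^k$ functions of $r$ whose derivatives up to order $k$ are $\cO(\e^{-\gamma|r|})$. Suppose that $\lambda<4$ and $0<\gamma<\sqrt{4-\lambda}$. Then $H_\ell-\lambda:\cX^{k+2}_\gamma\to\cX^k_\gamma$ is a compact perturbation of the invertible operator $-\p_r^2+4-\lambda$. It is thus Fredholm of index zero, and its kernel is the eigenspace of $\lambda$. The same is true of $L^\flat-\lambda$.

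Both $L^\flat$ and, by (\ref{compare}) below, $H_0$ are invertible on odd functions. The implicit function theorem and uniqueness then show that $\Phi-\Phi_0\in\cX^k_\gamma$ is analytic in $a$ for all $\gamma<2$.

To describe the large $a$ limit, set $\eps=1/a$. We write $\cO_\kappa(\eps^s)$ for a function whose $\cX^k_\gamma$ norm is $\cO(\eps^s)$ as $\eps\to0$, for all $k$ and all $\gamma<\kappa$. We have $\|b\|_{C^k}\to0$ and $b\Phi_0'=\cO_2(\eps^2)$, so the implicit function theorem at $\Phi_0$ gives $\Phi=\Phi_0+\cO_2(\eps^2)$. In particular $H_\ell\to L^\flat$ in operator norm, and $(H_\ell-L^\flat)u=\cO_\kappa(\eps^2)$ whenever $u=\cO_\kappa(1)$.

\section{Linearised perturbations}\label{s:lin}

It is often convenient to pass to the Schr\"odinger operator
\begin{equation}\label{compare}
L_\ell=\rho H_\ell\rho^{-1}=-\p_r^2+\frac{\mu_\ell}{\rho^2}+V,\qquad V=\frac{a^2}{\rho^4}+W''(\Phi)>W''(\Phi_0).
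\end{equation}
This is the comparison used in \cite{W}. By the min--max principle, $H_\ell$ has at most one even and at most one odd eigenvalue below $4$. The first is positive and the second exceeds $3$.

We label these modes by $j=(\ell_j,p_j)$, where $p_j=0$ for even and $p_j=1$ for odd parity, and write $H_{\ell_j}u_j=\lambda_ju_j$ with $\lambda_j=\omega_j^2$. We normalise by $u_j(0)=1$ or $u_j'(0)=1$. Then $u_j>0$ on $r>0$, and $\lambda_j,u_j$ are analytic in $a$ wherever they exist.

\subsection{Large $a$ limit}
By perturbation from $L^\flat$, each mode exists for large $a$, and
\begin{equation}\label{modes}
u_{\ell,0}=\Phi_0'+\cO_2(\eps^2),\qquad u_{\ell,1}=Y+\cO_1(\eps^2),\qquad\lambda_{\ell,1}=3+\cO(\eps^2).
\end{equation}
Differentiating (\ref{static}) gives $H_\ell\Phi'=(b'+\mu_\ell/\rho^2)\Phi'$. We pair this with $u_{\ell,0}$, and apply Green's identity to $u_{\ell,1}$ and $u_{\ell',1}$, to find
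\begin{equation}\label{freq}
\lambda_{\ell,0}=\nu(\ell)^2\eps^2+\cO(\eps^4),\qquad\lambda_{\ell,1}-\lambda_{\ell',1}=(\mu_\ell-\mu_{\ell'})\eps^2+\cO(\eps^4),
\end{equation}
where $\nu(\ell)=\sqrt{\ell^2+\ell+2}$. Squaring shows that $\nu$ is strictly subadditive:
\begin{equation}\label{subadd}
\nu(\ell+\ell')<\nu(\ell)+\nu(\ell').
\end{equation}

\subsection{Critical values of $a$}
For $\ell=0$, the behaviour described in the next proposition was seen numerically in \cite{W}.

\begin{prop}\label{p:mono}
For each $j$ there is $a_j>0$ such that the mode $j$ exists precisely when $a>a_j$, and there $d\lambda_j/da<0$. Only finitely many modes exist for each $a$, and none exist for small $a$.
\end{prop}

\begin{proof}
The inequality $(-\p_r^2+a^2/\rho^4)\rho^{1/2}\ge\frac14\rho^{-3/2}$ implies that $-\p_r^2+a^2/\rho^4\ge1/(4\rho^2)$ as quadratic forms. Also $\rho^2(1-\Phi^2)\le2\min(a\rho,2\rho^2\e^{-2|r|})$, which tends to zero uniformly as $a\to0$. Hence
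\begin{equation}\label{hardy}
L_\ell-4\ge\frac1{8\rho^2}
\end{equation}
for all $\ell$ when $a$ is small. For any fixed $a$ the same holds when $\ell$ is large. It remains to prove that $d\lambda_j/da<0$ wherever the mode exists, since it then cannot return to the threshold as $a$ increases.

In this proof a dot denotes $-\p/\p(a^2)$, so that $\dot b=2r/\rho^4$. From (\ref{static}) and $(rb)'=2a^2\dot b$ we get
\[
H_0\dot\Phi=\dot b\,\Phi',\qquad H_0(r\Phi'-2a^2\dot\Phi)=-2W'(\Phi).
\]
Both right hand sides are odd, and positive for $r>0$. Since $H_0$ is a positive operator, the maximum principle gives $0<\dot\Phi<r\Phi'/(2a^2)$ for $r>0$.

For $\ell\ge1$ the potential of $L_\ell$ has derivative $(\mu_\ell-1)\rho^{-4}+2a^2\rho^{-6}+12\Phi\dot\Phi\ge\rho^{-4}$. If $v$ is its normalised eigenfunction, then
\begin{equation}\label{FH}
\dot\lambda_j\ge\int\rho^{-4}v^2\,dr>0.
\end{equation}

For $\ell=0$ we drop the index $j$ and put $\Theta=\dot\Phi/\Phi'$, so that $0<\Theta<r/(2a^2)$ on $r>0$. There
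\[
(\rho^2\Phi'^2\Theta')'=-\rho^2\Phi'^2(\dot b-b'\Theta),\qquad\dot b-b'\Theta=2\rho^{-4}\big(r-(a^2-r^2)\Theta\big)>0,
\]
and integrating from infinity gives $\Theta'>0$. Using this equation for $\Theta$ and the derivative of the eigenvalue equation, we find
\[
(H_0-\lambda)(\Theta u')=\dot bu'-W'''(\Phi)\dot\Phi u-2\Theta'q,\qquad q:=u''-\frac{\Phi''}{\Phi'}u'.
\]
The first two terms on the right are $-\dot H_0u$. Pairing with $u$ gives
\[
\dot\lambda\int u^2\rho^2dr=-2\int\Theta'qu\,\rho^2dr,
\]
so it suffices to show that $q\le0$ and $q\not\equiv0$ on $r>0$.

We use $y=\Phi\in(0,1)$ as the coordinate. Then $q=\Phi'^2u_{yy}$, and the eigenvalue equation becomes $q=(W''(y)-\lambda)u-W'(y)u_y$. Near $y=0$ we have $q<0$, because $q(0)=-(2+\lambda)$ in the even case and $q\sim-\lambda u_y(0)y$ in the odd case. Near $y=1$ we also have $q<0$, because $q/u\to\kappa^2-2\kappa$ with $\kappa=\sqrt{4-\lambda}\in(0,2)$. At a zero of $q$, differentiation gives
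\[
q_y=W'''u-\lambda u_y=\frac{u\,P(y^2)}{2y(1-y^2)},\qquad P(s)=24s(1-s)+\lambda(6s-2-\lambda).
\]
If $q$ were positive on a maximal interval $(y_1,y_2)$, we would have $P(y_1^2)\ge0\ge P(y_2^2)$. This is impossible, since $P$ is concave and $P(1)=\lambda(4-\lambda)>0$.
\end{proof}

\begin{lem}\label{l:thr}
Outside a countable set of $a$, bounded away from zero, no equation $L_\ell v=4v$ has a non--zero solution with $v'\in L^2(\R)$.
\end{lem}

\begin{proof}
The potential of $L_\ell-4$ is $\mu_\ell/r^2+\cO(r^{-4})$. Volterra iteration gives a solution $f\sim r^{-\ell}$ as $r\to\infty$ which is analytic in $a$, and the other solutions grow like $r^{\ell+1}$. So a solution $v$ of the stated kind exists exactly when $f(0)f'(0)=0$. It is bounded, and we may take it to be even or odd. Cutting $v$ off at $|r|\sim R$ gives functions $v_R$ with $\langle(L_\ell-4)v_R,v_R\rangle\to0$. For small $a$ this contradicts (\ref{hardy}).

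It remains to show that $f(0)f'(0)$ is not identically zero. For large $a$, $L_\ell$ has an eigenfunction $\tilde v$ with eigenvalue below $4$ and the same parity as $v$, and $\langle\tilde v,v\rangle=0$. By the strict inequality in (\ref{compare}), $L^\flat-4$ would then be negative definite on the span of $\tilde v$ and $v_R$ for large $R$. But $L^\flat$ has only one eigenvalue of each parity.
\end{proof}

\subsection{Resonances between the frequencies}
The leading terms in (\ref{freq}) are not rationally independent; for instance $\nu(2)=2\nu(0)$. To separate the frequencies we also use their singularities at the critical radii.

\begin{lem}\label{l:res}
Let $d=(d_j)$ be a non--zero, finitely supported integer vector. Suppose that either $\sum_{j\ \mathrm{odd}}|d_j|\le2$, or $\sum_{j\ \mathrm{odd}}d_j\ne0$, or $d$ is supported on modes of one parity. Then the analytic function $d\cdot\omega$ of $a$ is not identically zero.
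\end{lem}

\begin{proof}
If $\sum_{\rm odd}d_j\neq0$, then $d\cdot\omega$ has a non--zero limit as $\eps\to0$. If the odd part of $d$ is the difference of two distinct unit vectors, then by (\ref{freq}) the coefficient of $\eps^2$ in $d\cdot\omega$ is non--zero. We are left with the case of one parity. Let $j$ be the mode of largest $\ell$ in the support. We may assume that $\ell\ge1$, as otherwise only one mode occurs.

Let $a$ be slightly larger than $a_j$, and let $v$ be the normalised eigenfunction of $L_\ell$. For $r\ge R$, with $R$ large and fixed, we have $v''\ge\frac{21}{16}r^{-2}v$. By comparison, $v(r)\le v(R)(R/r)^{3/4}$. Since $v(R)\lesssim\|v\|_{L^2(|r|\le2R)}$, it follows that $\int\rho^{-4}v^2\ge c>0$ uniformly as $a\downarrow a_j$. By (\ref{FH}), $d\lambda_j/da$ stays away from zero. Using $v$ as a trial function, we also see that the other eigenvalues in the support stay away from $4$, and so are analytic at $a_j$.

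Suppose that $d\cdot\omega\equiv0$. Then $\lambda_j$ extends analytically to a disc about $a_j$, is real on the real axis, and has $\lambda_j(a_j)=4$ and $\lambda_j'(a_j)<0$. On a small upper half disc, $k(a)=\sqrt{\lambda_j(a)-4}$ is therefore analytic with $\mathrm{Im}\,k>0$. Its boundary values for $a<a_j$ are real and non--zero.

The potential of $L_\ell-4$ is analytic in $a$ with values in $L^1$. So the Jost solution $f\sim\e^{ikr}$ of $L_\ell f=(4+k^2)f$ is analytic in $(a,k)$ for $\mathrm{Im}\,k>0$, and continuous up to real $k\ne0$. With $k=k(a)$, the product $f(0)f'(0)$ vanishes for real $a>a_j$. It thus vanishes on the half disc, and hence for real $a<a_j$. But there $\mathrm{Im}(\bar ff')=k\neq0$, a contradiction.
\end{proof}

\section{Resonant coupling at every order}\label{s:fgr}

For a multi--index $n=(n_j)$ of non--negative integers, put
\[
\sigma_n=\sum n_j\omega_j,\qquad\ell_n=\sum n_j\ell_j,\qquad|n|=\sum n_j.
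\]
We write $e_j$ for the unit multi--indices, and $n<m$ if $n\le m$ componentwise and $n\ne m$. Let $\sN=\{n:\sigma_n<2\}$, and let $\sM$ be the set of minimal elements of its complement. Both sets are finite. Odd modes have $\omega_j>\sqrt3$, so an element of $\sN\cup\sM$ either contains at most one odd mode, or consists of two odd modes and nothing else, counting multiplicity.

It follows that Lemma \ref{l:res} applies to the vectors $\alpha-\beta-e_j$ and $m-m'$ below whenever they are non--zero. Together with Proposition \ref{p:mono}, it shows that for all but countably many $a$,
\begin{equation}\label{NR}
\begin{gathered}
\text{the numbers }\sigma_m,\ m\in\sM,\text{ are distinct and greater than }2,\\
\alpha+\beta\in\sN\cup\sM\ \text{ and }\ \sigma_\alpha-\sigma_\beta=\omega_j\quad\Longrightarrow\quad\alpha-\beta=e_j.
\end{gathered}
\end{equation}

\subsection{Reduction to a scalar}
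The amplitude of the mode $j$ is a complex spherical harmonic $z_j$ of degree $\ell_j$. We write $z^n=\prod z_j^{n_j}$, which is a function on $S^2$, and $|z|^n=\prod\|z_j\|^{n_j}$. Let $\Pi_\ell$ be the projection onto harmonics of degree $\ell$.

The perturbation $u=\phi-\Phi$ satisfies $u_{tt}+Hu=-6\Phi u^2-2u^3$. Its positive frequency part is described by $\mathcal U=\sum_{n\ne0}\mathcal U_n(z)$, where $\mathcal U_n$ is a holomorphic polynomial of multi--degree $n$, $\mathcal U_{e_j}=u_jz_j$, and
\begin{equation}\label{rec}
(H-\sigma_n^2)\,\mathcal U_n=G_n:=-\big[6\Phi\,\mathcal U^2+2\,\mathcal U^3\big]_n,\qquad|n|\ge2.
\end{equation}
The bracket selects the terms of multi--degree $n$. By (\ref{NR}) this determines $\mathcal U_n$ for $n\in\sN$, and hence the sources $G_m$ for $m\in\sM$. We must show that $G_m(z)$ radiates for \textit{every} $z$ with $|z|^m\neq0$.

By induction, $\mathcal U_n$ and $G_n$ contain only harmonics of degree at most $\ell_n$. The top degree part of a product depends only on the top degree parts of its factors. Therefore
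\[
\Pi_{\ell_n}\mathcal U_n=u_n(r)\,\Pi_{\ell_n}z^n,\qquad\Pi_{\ell_n}G_n=g_n(r)\,\Pi_{\ell_n}z^n,
\]
where $u_{e_j}=u_j$ and, in terms of the series $u=\sum_{n\neq0}u_nx^n$ in scalar variables $x_j$,
\begin{equation}\label{srec}
(H_{\ell_n}-\sigma_n^2)u_n=g_n:=-\big[6\Phi u^2+2u^3\big]_n.
\end{equation}
The symmetry $\phi(r)\mapsto-\phi(-r)$ shows that each $g_n$ is even or odd, and that $u_n$ has the same parity. Let $h_m$ solve $H_{\ell_m}h_m=\sigma_m^2h_m$ with the parity of $g_m$, normalised by $h_m(0)=1$ or $h_m'(0)=1$. We define
\[
\gamma_m=\int_\R g_mh_m\,\rho^2dr.
\]

\begin{lem}\label{l:top}
We have $\|\Pi_{\ell_m}z^m\|\ge c\,|z|^m$ for some $c>0$.
\end{lem}

\begin{proof}
Regard each $z_j$ as a homogeneous harmonic polynomial in $y\in\R^3$. Then $\Pi_{\ell_m}z^m=0$ exactly when $y_1^2+y_2^2+y_3^2$ divides $z^m$. This quadric is irreducible over $\mathbb C$, so it would have to divide one of the factors $z_j$. It divides no non--zero harmonic polynomial. The bound follows by compactness and homogeneity.
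\end{proof}

The Fermi Golden Rule for $m$ is thus reduced to the single condition $\gamma_m\ne0$.

\subsection{Continuation to large $a$}
Analyticity in a parameter has been used before for low order Fermi Golden Rules, for example in \cite{CM}. The difficulty here is that each resonance occurs only on a bounded range of $a$, where nothing is explicit. We continue $\gamma_m$ beyond this range, to where $\sigma_m$ no longer lies in the continuous spectrum.

\begin{prop}\label{p:fgr}
For all but countably many $a$, we have $\gamma_m\neq0$ for every $m\in\sM$.
\end{prop}

\begin{proof}
Fix a multi--index $m$ which belongs to $\sM$ for some $a$. Consider the set of $a$ for which the modes in $m$ exist and $\sigma_n<2$ for all $n<m$. By Proposition \ref{p:mono} it is an open interval, unbounded above. Near any of its points, choose $\gamma$ with
\[
\sqrt{\max(4-\sigma_m^2,0)}<\gamma<\min_{0<n<m}\sqrt{4-\sigma_n^2}.
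\]
By Lemma \ref{l:res} and the analytic Fredholm theorem, the $u_n$ with $n<m$ are meromorphic in $a$ with values in $\cX^2_\gamma$, and hence so is $g_m$. The function $h_m$ is analytic in $a$, and grows at an exponential rate less than $\gamma$. So $\gamma_m$ is meromorphic on the whole interval, including the point where $\sigma_m=2$. There are countably many $m$, so it suffices to show that $\gamma_m\not\equiv0$ for large $a$.

\medskip
\textit{Step 1: two odd modes.} Here $\sigma_m^2\to12$. By (\ref{modes}), $\gamma_m/a^2$ tends to a non--zero multiple of $\int\Phi_0Y^2h\,dr$, where $h$ is a non--zero odd solution of $L^\flat h=(4+k^2)h$ with $k^2=8$. This is the coupling constant of the flat kink \cite{MM,DM}, which we evaluate for completeness.

Write $S=\sech r$, $T=\tanh r$ and $D_i=\p_r+iT$ for $i=1,2$. Then $L^\flat D_2^*D_1^*=D_2^*D_1^*(4-\p_r^2)$, so we may take $h=D_2^*D_1^*\sin kr$. We have $D_1D_2(T^3S^2)=(\frac94S^4-\frac52S^6)'$ and $(S^4)''=16S^4-20S^6$. Hence
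\[
\int\Phi_0Y^2h\,dr=\frac{k(k^2-2)}8\int S^4\cos kr\,dr.
\]
This is non--zero, because $S$, and therefore $S^4$, has a positive Fourier transform.

\medskip
\textit{Step 2: only even modes.} Let $n\le m$ with $|n|\ge2$, and put $\nu_j=\nu(\ell_j)$. By (\ref{freq}) and (\ref{subadd}),
\begin{equation}\label{div}
\lambda_{\ell_n,0}-\sigma_n^2=-c_n\eps^2+\cO(\eps^4),\qquad c_n:=(n\cdot\nu)^2-\nu(\ell_n)^2>0.
\end{equation}
So for large $a$ we can solve (\ref{srec}) for all $n\le m$, including $n=m$. We claim that
\begin{equation}\label{claim}
u_n=\frac{\p_r^{|n|}\Phi_0}{n!}+\cO_2(\eps^2),\qquad0<n\le m.
\end{equation}
In other words, $\phi=\Phi+\sum u_nx^n$ is close to the Taylor series of the translated kink $\Phi_0(r+X)$, where $X=\sum x_j$.

For $|n|=1$ this is (\ref{modes}). Assume it for all smaller indices, and work modulo monomials which do not divide $x^n$. Since $\Phi_0(r+X)$ solves the flat static equation,
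\[
(H_{\ell_n}-\sigma_n^2)\big(u_n-\p_r^{|n|}\Phi_0/n!\big)=\cO_2(\eps^2).
\]
The resolvent is uniformly bounded on the spectral complement of $u_{\ell_n,0}$, and by (\ref{div}) it loses a factor $\eps^{-2}$ along $u_{\ell_n,0}$. Hence
\[
\phi=\Phi_0(r+\tilde X)+\cO_2(\eps^2),\qquad\tilde X=X+cx^n,
\]
for some $c=\cO(1)$. We must show that $c=\cO(\eps^2)$.

The recursion (\ref{srec}) says that
\begin{equation}\label{formal}
-\phi''+W'(\phi)=b\phi'-\cD\phi,\qquad\cD x^{n'}=\big(\mu_{\ell_{n'}}\rho^{-2}-\sigma_{n'}^2\big)x^{n'}.
\end{equation}
The right hand side equals $\eps^2(2r\phi'-\cD_0\phi)+\cO_2(\eps^4)$, where
\[
\cD_0=E_\ell^2+E_\ell-E_\nu^2,\qquad E_\ell=\sum\ell_jx_j\p_{x_j},\qquad E_\nu=\sum\nu_jx_j\p_{x_j}.
\]
We multiply (\ref{formal}) by $\phi'$ and integrate over $\R$. The left hand side is a total derivative and contributes zero, so $\int(2r\phi'-\cD_0\phi)\phi'dr=\cO(\eps^2)$. By the chain rule, $\cD_0\Phi_0(r+\tilde X)$ equals $\Phi_0'(r+\tilde X)\cD_0\tilde X$ plus an $r$--independent multiple of $\Phi_0''(r+\tilde X)$. The latter is orthogonal to $\Phi_0'(r+\tilde X)$. We obtain
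\[
(\cD_0+2)\tilde X=\cO(\eps^2).
\]
Now $(\cD_0+2)x_j=0$ and $(\cD_0+2)x^n=-c_nx^n$. So $c=\cO(\eps^2)$, which proves (\ref{claim}).

\medskip
\textit{Step 3: one odd mode.} Write $m=e_o+m'$, where $o$ is the odd mode. For $0<n\le m'$, the difference $\sigma_{e_o+n}^2-\lambda_{\ell_o+\ell_n,1}$ is of exact order $\eps$. Thus $\Psi=\sum_{n\le m'}u_{e_o+n}x^n$ is defined for large $a$. It solves the part of (\ref{formal}) which is linear in $x_o$. By Step 2 applied to $m'$, this reads
\begin{equation}\label{linear}
\big(-\p_r^2+W''(\Phi_0(r+X))-3\big)\Psi=2\sqrt3\,\eps E_\nu\Psi+\cO_1(\eps^2)
\end{equation}
at each order at which the coefficients are known to be $\cO_1(1)$. We claim that
\begin{equation}\label{claim2}
u_{e_o+n}=\frac{\p_r^{|n|}Y}{n!}+\cO_1(\eps),\qquad n\le m'.
\end{equation}
For $n=0$ this is (\ref{modes}). Inductively, the error at order $n$ has a source $\cO_1(\eps)$, and the small divisor is of order $\eps$. As before we get $\Psi=(1+cx^n)Y(r+X)+\cO_1(\eps)$ with $c=\cO(1)$.

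The operator on the left of (\ref{linear}) is symmetric and annihilates $Y(r+X)$. Therefore $\int Y(r+X)E_\nu\Psi\,dr=\cO(\eps)$. Since $\int YY'=0$, this says that $c\,(n\cdot\nu)=\cO(\eps)$, which proves (\ref{claim2}).

\medskip
\textit{Step 4: conclusion.} Put $\kappa=2$ in the case of Step 2 and $\kappa=1$ in the case of Step 3. We have shown that $\sigma_m^2\to4-\kappa^2$ and $g_m=\cO_{\kappa+2}(1)$. Also $u_m$ converges to a function $u^\flat$ which is a non--zero multiple of a derivative of $\Phi_0$ or $Y$. In particular $u^\flat\sim C\e^{-\kappa r}$ as $r\to\infty$, with $C\ne0$.

Suppose that $\gamma_m=0$ for all large $a$. For any solution $h$ of $H_{\ell_m}h=\sigma_m^2h$, Green's identity gives
\begin{equation}\label{green}
\lim_{r\to\infty}\rho^2(u_m'h-u_mh')=a^2(u_m'h-u_mh')(0)-\int_0^\infty g_mh\,\rho^2dr.
\end{equation}
For $h=h_m$ this equals $-\gamma_m/2=0$, by parity. It also vanishes for the solution which decays as $r\to\infty$. These two solutions are independent, because $\sigma_m^2$ is not an eigenvalue. So (\ref{green}) vanishes for every $h$.

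Now fix the Cauchy data of $h$ at $r=0$, divide by $a^2$ and let $a\to\infty$. By Gronwall's inequality $h=\cO(\e^{(\kappa+1)r})$ uniformly, so dominated convergence applies. We conclude that the Wronskian of $u^\flat$ with every solution of $L^\flat h=(4-\kappa^2)h$ tends to zero as $r\to\infty$. For a solution $h\sim\e^{\kappa r}$, however, it tends to $-2\kappa C\neq0$. This is a contradiction.
\end{proof}

We define $\mathcal E$ to be the union of the exceptional sets in Lemma \ref{l:thr}, (\ref{NR}) and Proposition \ref{p:fgr}. It is countable. It is bounded away from zero, since there are no modes for small $a$.

\section{Decay to the kink}\label{s:decay}

From now on $a\notin\mathcal E$ is fixed. We follow the virial strategy of \cite{KMM,KM}, with the refined profiles of \cite{CMS}. The additional work is due to the quadratic term at infinity and to the trapping at the throat.

We set $w=\rho(\phi-\Phi)$ and work on the cylinder $\R\times S^2$ with measure $dr\,d\Omega$, writing $\nabla$ for the gradient on $S^2$. Then
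\[
w_{tt}+Lw=f(w):=-\frac{6\Phi w^2}\rho-\frac{2w^3}{\rho^2},\qquad L=-\p_r^2-\rho^{-2}\Delta_{S^2}+V,
\]
and the squared energy norm of $\mathbf w=(w,w_t)$ is $\int(w_t^2+w_r^2+\rho^{-2}|\nabla w|^2+w^2)$. The embedding $H^1(\Sigma)\subset L^6(\Sigma)$ makes $f$ locally Lipschitz from the energy space to $L^2$, which gives local well--posedness. By section \ref{s:lin}, $L$ is bounded below by a positive constant. So the conserved energy is coercive near $\Phi$, the solution is global, and $\mathbf w$ is $\cO(\delta)$ in the energy norm for all time. The integral identities below are justified by approximation with $H^2\times H^1$ solutions.

\subsection{Decomposition of the solution}
Fix a small $\gamma>0$. Let $\cS$ consist of the finite sums of spherical harmonics with coefficients in $\bigcap_k\cX^k_\gamma$. Let $P_d$ be the projection onto the internal modes of $L$, and put $P_c=1-P_d$. We also write
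\[
\mathcal A(w,\dot w)=(\dot w,-Lw),\qquad\cQ=\sum_{m\in\sM}|z|^m,\qquad G=\sum_{m\in\sM}\rho\,(G_m+\overline{G_m}).
\]

\begin{lem}\label{l:prof}
There are polynomials in $(z,\bar z)$,
\[
\bU=(U,U_2)=\sum_j\big((1,i\omega_j)\rho u_jz_j+\mathrm{c.c.}\big)+\cO(|z|^2),\qquad Z_j=i\omega_jz_j+\cO(|z|^2\|z_j\|),
\]
with $\bU$ real and with coefficients in $\cS\times\cS$, such that
\[
\mathcal A\bU+(0,f(U))-D\bU\cdot Z=(0,G)+\cO(|z|\cQ).
\]
The remainder is also a polynomial with coefficients in $\cS\times\cS$.
\end{lem}

\begin{proof}
We determine the terms of multi--degree $(\alpha,\beta)$ in $(z,\bar z)$ by induction on $\alpha+\beta\in\sN\cup\sM$. We omit $(m,0)$ and $(0,m)$ for $m\in\sM$. For all the others, $\sigma=\sigma_\alpha-\sigma_\beta$ satisfies $|\sigma|<2$, and we have to solve $(\mathcal A-i\sigma)\bU_{\alpha\beta}=\text{known terms}$.

If $\sigma\ne\pm\omega_j$ for all $j$, we invert. If $\sigma=\omega_j$, then $\alpha-\beta=e_j$ by (\ref{NR}). We then add to $Z_j$ a term of multi--degree $(\alpha,\beta)$ which cancels the component of the source in the kernel, and invert on the complement. This term has $\alpha_j\ge1$ and total degree at least three, so it obeys the stated bound. Apart from the linear part of $\bU$, it only interacts with the rest at larger values of $\alpha+\beta$. The case $\sigma=-\omega_j$ follows by complex conjugation.

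Every correction to $Z$ contains both $z$ and $\bar z$. So the equations with $\beta=0$ are exactly (\ref{rec}), and the omitted terms give $G$. Any remaining term has $\alpha+\beta>m$ for some $m\in\sM$, and is $\cO(|z|\cQ)$.
\end{proof}

By the inverse function theorem we can write
\[
\mathbf w=\bU(z)+(\eta,\xi),\qquad P_d\eta=P_d\xi=0,
\]
where $z$ is $\cO(\delta)$, and so is $(\eta,\xi)$ in the energy norm. For $A\ge1$ we introduce
\[
\zeta=\frac A{A+\rho},\qquad\psi=\int_0^r\zeta^2,\qquad\cN_A(\eta)^2=\int\zeta^2\Big(\eta_r^2+\frac{\eta^2}{\rho^2}\Big)+\frac{r\psi}{\rho^4}|\nabla\eta|^2.
\]
These norms increase with $A$, and each is equivalent to $\cN:=\cN_1$, for which
\[
\cN^2\simeq\int\rho^{-2}\eta_r^2+\rho^{-4}\eta^2+r^2\rho^{-5}|\nabla\eta|^2.
\]

The angular term degenerates at the throat, which reflects the trapping. However, we can apply the oscillator inequality $\sqrt\mu\,\|v\|^2\le\|v'\|^2+\mu\|rv\|^2$ to each harmonic. This gives
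\begin{equation}\label{half}
\|\chi\eta\|_{L^3}\lesssim\|\chi\eta\|_{H^{1/2}}\lesssim_\chi\cN\qquad\text{for }\chi\in C_c^\infty(\R).
\end{equation}

Away from the throat we use the dyadic shells $S_R=\{R/2\le|r|\le2R\}$, $R=2,4,\dots$, and set
\[
D_R^2=\int_{S_R}|\nabla\eta|^2+R\eta_r^2+R^{-1}\eta^2,\qquad\text{so that}\qquad\sum_RR^{-3}D_R^2\lesssim\cN^2.
\]
The function $g(r)=\|\eta(r,\cdot)\|_{L^2(S^2)}$ satisfies $\sup g^2+\int g^2\lesssim\delta^2$ and $\sup_{S_R}g\lesssim D_R$. Ladyzhenskaya's inequality $\int_{S^2}\eta^4\lesssim g^2(\|\nabla\eta\|^2_{L^2(S^2)}+g^2)$ therefore gives the first of the bounds
\begin{equation}\label{L4}
\|\eta^2\|_{L^2(S_R)}\lesssim\delta D_R,\qquad\int\rho^{-3}\eta^4\lesssim\delta^2\cN^2.
\end{equation}
The second follows by summing, and using (\ref{half}) and $\|\eta^2\|_{L^2}\le\|\eta\|_{L^6}\|\eta\|_{L^3}$ near the throat.

Let $K=f(U+\eta)-f(U)$. By (\ref{L4}) and H\"older's inequality, $|\langle K,\varphi\rangle|\lesssim_\varphi\delta\cN$ for $\varphi\in\cS$. In the same way, $\|K\|_{H^{-1}(|r|<B)}\lesssim_B\delta\cN$. We insert the decomposition into the equation, and apply $P_d$ and $P_c$. Since $P_cD\bU=\cO(|z|)$, we obtain
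\begin{equation}\label{sys}
|\dot z-Z|\lesssim\cQ+\delta\cN,\qquad\eta_t=\xi+R_1,\qquad\xi_t=-L\eta+K+P_cG+R_2.
\end{equation}
Here $R_1$ and $R_2$ lie in a fixed finite dimensional subspace of $\cS$, and are $\cO(\delta(\cQ+\cN))$.

Our aim is to bound
\[
\cM=\delta^2+\int_0^T(\cN^2+\cQ^2)\,dt
\]
by $C\delta^2$, uniformly in $T$. Constants which depend on $A$ are written $C_A$. We let $\theta(t)$ be a cutoff which equals $1$ on $[0,T]$, is supported in $(-1,T+1)$, and has bounded derivatives. Enlarging $[0,T]$ to $[-1,T+1]$ changes $\cM$ only by $\cO(\delta^2)$.

For $\varphi\in\cS$, put $y_1=\langle\eta,\varphi\rangle$ and $y_2=\langle\xi,\varphi\rangle$. Then $|y_1|+|\dot y_1-y_2|+|\dot y_2|\lesssim\cN+\cQ$. Integrating the derivative of $y_1y_2$ gives
\begin{equation}\label{xi}
\int_0^T|\langle\xi,\varphi\rangle|^2dt\lesssim_\varphi\cM.
\end{equation}

\subsection{The quadratic term at infinity}
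The virial identity will produce a term of size $\int\rho^{-2}\eta^3$, which has no sign and is not bounded by $\delta\cN^2$ at a fixed time. It is small only after integration in time, because three Klein--Gordon waves of equal mass cannot resonate. This is the fact behind Shatah's normal form \cite{Shatah}. We exploit it by splitting according to the distance from the mass shell, in the manner of \cite{Bourgain}.

\begin{lem}\label{l:1d}
Let $v,v_2$ be real and compactly supported on $\R^{1,1}$, with $v_t=v_2+F_1$ and $\p_tv_2=v_{rr}-4v+F_2$. Put $\mathcal B=\|F_1\|_{L^2_tH^1_r}+\|F_2\|_{L^2}$. Then
\[
\Big|\iint v^3\,dr\,dt\Big|\lesssim\mathcal B\,\|v^2\|_{L^2}+\mathcal B^2\|v\|_{L^\infty_tH^1_r}.
\]
\end{lem}

\begin{proof}
Take $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$. Define $\hat v_{\rm on}=\chi(\tau^2-k^2-4)\hat v$ and $v_{\rm off}=v-v_{\rm on}$. We have $v_{tt}-v_{rr}+4v=F_2+\p_tF_1$ and $|\tau|\lesssim\langle k\rangle\langle\tau^2-k^2-4\rangle$. Hence $\|v_{\rm off}\|_{L^2}\lesssim\mathcal B$.

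For fixed $k$, the multiplier $\chi(\tau^2-k^2-4)$ is convolution in time with a kernel bounded by
\[
C\langle k\rangle^{-1}\big\langle t/\langle k\rangle\big\rangle^{-2}\lesssim\langle k\rangle^{1/4}\langle t\rangle^{-5/4}.
\]
Since $\langle k\rangle^{-3/4}\in L^2$, it follows that $v_{\rm on}$ and $v_{\rm off}$ are bounded pointwise by $C\|v\|_{L^\infty_tH^1_r}$.

The support of $\hat v_{\rm on}$ consists of timelike vectors with Minkowski length between $\sqrt3$ and $\sqrt5$. Since $2\sqrt3>\sqrt5$, the reversed triangle inequality shows that no three of them sum to zero. So $\iint v_{\rm on}^3=0$, and the lemma follows from
\[
v^3-v_{\rm on}^3=3v^2v_{\rm off}-3vv_{\rm off}^2+v_{\rm off}^3.\qedhere
\]
\end{proof}

\begin{lem}\label{l:far}
Let $\varpi(r)$ be smooth, with $|\p_r^i\varpi|\lesssim\rho^{-2-i}$ for $i\le2$. Then $\big|\int_0^T\!\int\varpi\eta^3\big|\lesssim\delta\cM$.
\end{lem}

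\begin{proof}
Writing $\varpi=(\varpi+C\rho^{-2})-C\rho^{-2}$, we may assume that $\varpi\simeq\rho^{-2}$. Inserting $\theta^3$ and integrating over all $t$ changes the integral by $\cO(\delta^3)$. A bounded range of $r$ contributes $\cO(\delta\cM)$, by (\ref{L4}). By a partition of unity, the rest is
\[
\sum_RR^{-2}\iint(\theta\chi_R\eta)^3,
\]
where $\chi_R(r)$ is supported in $S_R$ and $|\p_r^i\chi_R|\lesssim R^{-i}$ for $i\le2$. Put $\mathbb D_R^2=\int_{-1}^{T+1}D_R^2dt$.

Let $\Pi$ be the projection onto harmonics of degree at most $R$. Then $\|\eta-\Pi\eta\|_{L^2(S_R)}\lesssim D_R/R$, and the first bound in (\ref{L4}) also holds for $\Pi\eta$. So replacing $\eta$ by $\Pi\eta$ in $\iint(\theta\chi_R\eta)^3$ costs $\cO(\delta\mathbb D_R^2/R)$.

We now apply Lemma \ref{l:1d} at each point of $S^2$, with $(v,v_2)=\theta\chi_R\Pi(\eta,\xi)$. By (\ref{sys}),
\begin{align*}
F_1&=\theta'\chi_R\Pi\eta+\theta\chi_R\Pi R_1,\\
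F_2&=\theta'\chi_R\Pi\xi-\theta\,\Pi(2\chi_R'\eta_r+\chi_R''\eta)+\theta\chi_R\Pi\big(\rho^{-2}\Delta_{S^2}\eta-(V-4)\eta+K+P_cG+R_2\big).
\end{align*}
On the sphere, $\Pi$ has norm $\cO(R)$ from $L^2$ to $L^\infty$, and from $L^1$ to $L^2$. The first fact gives $\|v\|_{L^\infty_tH^1_r}\lesssim R\delta$ at each point of $S^2$. The second gives $\|\Pi\eta^3\|_{L^2(S_R)}\lesssim R\delta\|\eta^2\|_{L^2(S_R)}$.

With (\ref{L4}), it follows that $\|\Pi K\|_{L^2(S_R)}\lesssim D_R/R$. The same bound holds for the terms of $F_2$ which are linear in $\eta$, because $\|\Pi\Delta_{S^2}\eta\|\lesssim R\|\nabla\eta\|$ and $V-4=\cO(R^{-4})$. The terms with $\theta'$ are $\cO(\delta)$, and $R_1,R_2,P_cG$ decay exponentially. Altogether
\[
\|\mathcal B\|_{L^2(S^2)}\lesssim R^{-1}\mathbb D_R+\delta+R^{-1}\cM^{1/2},\qquad\|v^2\|_{L^2}\lesssim\delta\,\mathbb D_R.
\]
Integrating the conclusion of Lemma \ref{l:1d} over $S^2$, we find
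\[
R^{-2}\Big|\iint v^3\Big|\lesssim\delta\big(R^{-3}\mathbb D_R^2+R^{-1}\delta^2+R^{-3}\cM\big).
\]
The sum over dyadic $R$ is $\cO(\delta\cM)$.
\end{proof}

\subsection{Local decay of the radiation}
The virial identity controls $\cN_A$ up to a localised term. The following lemma removes that term, and takes the place of the repulsivity hypothesis in \cite{CMS}.

\begin{lem}\label{l:loc}
For every $\varepsilon>0$ there is $B\ge1$ such that, for all $\tau\in\R$ and all complex $v$ of finite energy with $P_dv=0$,
\[
\|\e^{-|r|/2}v\|_{L^2}^2\le\varepsilon\,\cN_B(v)^2+B\langle\tau\rangle^{-2}\|(L-\tau^2)v\|^2_{H^{-1}(|r|<B)}.
\]
\end{lem}

\begin{proof}
If not, there are $v_n$ and $\tau_n$ which violate the inequality with $B=n$, normalised by $\|\e^{-|r|/2}v_n\|=1$. Then $\cN_n(v_n)^2\le1/\varepsilon$. By (\ref{half}) and the bound on $\|\rho^{-2}v_n\|$, a subsequence converges in the weighted $L^2$ norm to some $v\ne0$. This limit has $v_r\in L^2$ and is orthogonal to the internal modes.

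Also $\langle\tau_n\rangle^{-1}(L-\tau_n^2)v_n\to0$ in distributions. If $|\tau_n|\to\infty$, this forces $v=0$. So we may assume that $\tau_n\to\tau$ and $Lv=\tau^2v$. Some harmonic component of $v$ is then a non--zero solution of $L_\ell v=\tau^2v$ with $v'\in L^2$. For $\tau^2>4$ there is none, since the potential of $L_\ell-4$ is integrable and all solutions oscillate without decay. For $\tau^2=4$ there is none by Lemma \ref{l:thr}. For $\tau^2<4$ it would be an internal mode, which is excluded by orthogonality.
\end{proof}

\begin{prop}\label{p:vir}
For all sufficiently large $A$, and with $C$ independent of $A$,
\[
\int_0^T\cN_A^2\,dt\le C\int_0^T\cQ^2\,dt+C_A(\delta^2+\delta\cM).
\]
\end{prop}

\begin{proof}
Let $\Lambda=\psi\p_r+\frac12\psi'$, which is skew--symmetric. The functional $I=\langle\Lambda\eta,\xi\rangle$ satisfies $|I|\le C_A\delta^2$ and
\[
\dot I=-\langle\Lambda\eta,L\eta\rangle+\langle\Lambda\eta,K+P_cG+R_2\rangle+\langle\Lambda R_1,\xi\rangle.
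\]
With $v=\zeta\eta$, integration by parts gives
\[
\langle\Lambda\eta,L\eta\rangle=\int v_r^2+\tfrac12(\log\zeta)''v^2-\tfrac12\psi V'\eta^2+\frac{r\psi}{\rho^4}|\nabla\eta|^2.
\]
Uniformly in $A$, we have $(\log\zeta)''\ge-a^2/(A\rho^3)$, $|\zeta'|\le\zeta/\rho$, and $\psi V'\le12\psi\Phi\Phi'\lesssim\e^{-|r|}$. Hardy's inequality gives $\int\rho^{-2}v^2\lesssim\int v_r^2+\int_{|r|\le1}v^2$. So for large $A$,
\[
\langle\Lambda\eta,L\eta\rangle\ge c\,\cN_A^2-C\|\e^{-|r|/2}\eta\|^2,
\]
with constants independent of $A$.

Since $|\psi|\le|r|$, we have $|\langle\Lambda\eta,P_cG\rangle|\le C\cN\cQ$. The time integrals of the terms with $R_1$ and $R_2$ are at most $C_A\delta\cM$, by (\ref{xi}). The same is true of the term with $K-f(\eta)$, by (\ref{L4}), because $|K-f(\eta)|\lesssim\delta\e^{-\gamma|r|}(|\eta|+\eta^2)$. Finally,
\[
\langle\Lambda\eta,f(\eta)\rangle=\int\Big(2\psi\Big(\frac\Phi\rho\Big)'-\frac{\psi'\Phi}\rho\Big)\eta^3-\int\Big(\frac{\psi'}{2\rho^2}+\frac{r\psi}{\rho^4}\Big)\eta^4.
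\]
The quartic term has a favourable sign, and Lemma \ref{l:far} applies to the cubic term. Hence
\begin{equation}\label{vir}
\int_0^T\cN_A^2\le C_1\int_0^T\big(\|\e^{-|r|/2}\eta\|^2+\cQ^2\big)+C_A(\delta^2+\delta\cM),
\end{equation}
with $C_1$ independent of $A$.

Next, (\ref{sys}) gives
\[
(\p_t^2+L)(\theta\eta)=\p_t(\theta'\eta+\theta R_1)+\theta'\xi+\theta(K+P_cG+R_2).
\]
We take the Fourier transform in $t$, and apply Lemma \ref{l:loc} with $\varepsilon=1/(2C_1)$. By Plancherel's theorem,
\[
\int_0^T\|\e^{-|r|/2}\eta\|^2\le\varepsilon\int_0^T\cN_B^2+C_B\Big(\int_0^T\cQ^2+\delta^2+\delta^2\cM\Big).
\]
Here $B$ does not depend on $A$. For $A\ge B$ we have $\cN_B\le\cN_A$, so the first term can be absorbed in (\ref{vir}).
\end{proof}

\subsection{Damping of the internal modes}

\begin{prop}\label{p:damp}
For all sufficiently large $A$, and with $C$ independent of $A$,
\[
\int_0^T\cQ^2\,dt\le\frac CA\int_0^T\cN_A^2\,dt+C_A\delta\cM.
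\]
\end{prop}

\begin{proof}
Fix $m\in\sM$, and write $\sigma=\sigma_m$, $\Pi=\Pi_{\ell_m}$ and $h=\rho h_m$. Since $\sigma>2$, the function $h$ is a bounded solution of $L_{\ell_m}h=\sigma^2h$, orthogonal to the eigenfunctions of $L_{\ell_m}$. Let $\chi(r)$ be a cutoff at scale $A$, equal to $1$ for $|r|\le A$ and supported in $|r|\le2A$. We consider the spherical harmonic
\[
\Xi=\int\chi h\,\Pi(\xi+i\sigma\eta)\,dr.
\]
By (\ref{sys}) and integration by parts,
\[
\dot\Xi=i\sigma\Xi-\int h\,\Pi(2\chi'\eta_r+\chi''\eta)\,dr+\int\chi h\,\Pi(P_cG+K+R_2+i\sigma R_1)\,dr.
\]
The first integral is $\cO(A^{-1/2}\cN_A)$. Removing $\chi$ from the term with $P_cG$ costs $\cO(A^{-1}\cQ)$, after which orthogonality lets us drop $P_c$. Thus
\[
\dot\Xi=i\sigma\Xi+\sum_{n\in\sM,\,\pm}F_n^\pm+\mathcal R,\qquad\|\mathcal R\|\le C(A^{-1/2}\cN_A+A^{-1}\cQ)+C_A\delta(\cN+\cQ),
\]
where $F_n^+=\int h\rho\,\Pi G_n\,dr$ and $F_n^-=\overline{F_n^+}$.

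The term $F:=F_m^+$ equals $\gamma_m\Pi z^m$. So Lemma \ref{l:top} and Proposition \ref{p:fgr} give $\|F\|\ge c|z|^m$. Since $|n|\ge2$, Lemma \ref{l:prof} and (\ref{sys}) give
\[
\dot F_n^\pm=\pm i\sigma_nF_n^\pm+\cO(\delta(\cN+\cQ)).
\]
By (\ref{NR}) we may define
\[
\tilde\Xi=\Xi-\sum_{(n,\pm)\ne(m,+)}\frac{F_n^\pm}{i(\pm\sigma_n-\sigma)}.
\]
It satisfies $\p_t\tilde\Xi=i\sigma\tilde\Xi+F+\tilde{\mathcal R}$, where $\tilde{\mathcal R}$ obeys the same bound as $\mathcal R$. Therefore
\[
\frac d{dt}\mathrm{Re}\,\langle\tilde\Xi,F\rangle=\|F\|^2+\cO\big(\cQ\|\tilde{\mathcal R}\|+\delta\|\tilde\Xi\|(\cN+\cQ)\big).
\]
We have $|\langle\tilde\Xi,F\rangle|\le C_A\delta^3$, and $\int_0^T\|\tilde\Xi\|^2\le C_A\cM$ by (\ref{xi}). We integrate in time, sum over $m$, and use Young's inequality to obtain the result.
\end{proof}

We now combine Propositions \ref{p:vir} and \ref{p:damp}, fixing first $A$ large and then $\delta$ small. This gives $\cM\lesssim\delta^2$ for all $T$, that is,
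\begin{equation}\label{final}
\int_0^\infty(\cN^2+\cQ^2)\,dt\lesssim\delta^2.
\end{equation}
For each $j$, the set $\sM$ contains a multiple $N_je_j$ with $N_j\le N$. So $|z|^N\lesssim\cQ$. Since $\|\phi-\Phi\|_{L^2(\Omega)}\lesssim|z|+\cN$, the integral bound in Theorem \ref{main} follows for positive times. Since $\dot z$ is bounded, we also have $z\to0$.

\subsection{Convergence of the local energy}
It remains to show that energy at high angular frequency cannot stay at the throat. We write $E^s=H^s\times H^{s-1}$ and $\mathbf e=(\eta,\xi)$. Below, $\chi(r)$ and $\tilde\chi(r)$ are cutoffs with $\tilde\chi=1$ near the support of $\chi$, and time norms are taken over $(0,\infty)$.

Suppose that $\tilde\chi\eta\in L^2_tH^s$, with $s=\frac12$ or $s=1$. Then $\chi\xi_t\in L^2_tH^{s-2}$ by (\ref{sys}) and (\ref{final}). Integrating the derivative of $\langle\chi\eta,\chi\xi\rangle_{H^{s-1}}$ shows that $\chi\xi\in L^2_tH^{s-1}$. The same argument applies after the projection $\Pi_{\le J}$ onto degrees at most $J$. So (\ref{half}) and (\ref{final}) give
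\begin{equation}\label{three}
\mathbf e\in L^2_tE^{1/2}_{\rm loc},\qquad\mathbf e\in L^2_tE^1_{\rm loc}(r\ne0),\qquad\Pi_{\le J}\mathbf e\in L^2_tE^1_{\rm loc}.
\end{equation}
Interpolating the first of these with the energy bound, we also get $\mathbf e\in L^3_tE^{2/3}_{\rm loc}$.

We use the following Strichartz estimate \cite{Kap,MSS}. On a compact Riemannian three--manifold, for a unit time interval $I\ni t_0$ and for $(p,q,s)=(4,4,\frac12)$ or $(3,6,\frac23)$,
\[
\|v\|_{L^p(I;L^q)}\lesssim\|(v,v_t)(t_0)\|_{E^s}+\|(\p_t^2-\Delta)v\|_{L^1(I;H^{s-1})}.
\]
We embed the support of $\tilde\chi$ isometrically in such a manifold, and apply the first order form of this estimate to $\chi\mathbf e/\rho$, averaging over $t_0$. The Sobolev inequalities give $\|\chi\eta^3\|_{H^{s-1}}\lesssim\delta^2\|\tilde\chi\eta\|_{H^s}$, and similarly for the other terms of $K$. Hence
\[
\|\chi\eta\|_{L^p(I;L^q)}\lesssim\int_I\big(\|\tilde\chi\mathbf e\|_{E^s}+\cN+\cQ\big)\,dt.
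\]
We sum over unit intervals the square of this bound for $s=\frac12$, and its cube for $s=\frac23$. This shows that $\eta^2$ and $\eta^3$ belong to $L^1_tL^2_{\rm loc}$. So does $K_2:=K-f'(U)\eta$.

Now let $\chi=1$ near $r=0$. Let $\Pi=1-\Pi_{\le J}$, where $J$ exceeds the degrees which occur in $R_1$, $R_2$ and $P_cG$. Define
\[
E_J=\frac12\int\chi^2\big((\Pi\xi)^2+(\Pi\eta_r)^2+\rho^{-2}|\nabla\Pi\eta|^2+(\Pi\eta)^2\big).
\]
By (\ref{sys}),
\[
\dot E_J=-\int(\chi^2)'\eta_r\,\Pi\xi+\int\chi^2(1-V+f'(U))\,\eta\,\Pi\xi+\int\chi^2\xi\,\Pi K_2,
\]
and so
\[
|\dot E_J|\lesssim\|\tilde\chi\eta_r\|_{L^2}\|\Pi\chi'\xi\|_{L^2}+\|\chi\eta\|_{H^{1/2}}\|\Pi\chi\xi\|_{H^{-1/2}}+\delta\|\Pi\chi K_2\|_{L^2}.
\]
Each term tends to zero as $J\to\infty$ for fixed $t$. By (\ref{three}) and the bound on $K_2$, each is also dominated by an integrable function of $t$ which is independent of $J$. Since $E_J(0)\to0$, it follows that $\sup_{t\ge0}E_J(t)\to0$ as $J\to\infty$.

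For fixed $J$, the corresponding local energy of $\Pi_{\le J}\mathbf e$ is integrable in time by (\ref{three}), and has a bounded derivative by (\ref{sys}). It therefore tends to zero as $t\to\infty$. Hence $\mathbf e(t)\to0$ in $E^1_{\rm loc}$. Together with $z\to0$ and time reversal, this completes the proof of Theorem \ref{main}.\qed

\section{Summary and Discussion}

We have shown that the kink on the wormhole is asymptotically stable in the full energy space for all but countably many throat radii. This includes the spherically symmetric regimes with one and with two internal modes discussed in \cite{W}, as well as all non--spherical perturbations. Two features of the model allow the Fermi Golden Rule to be verified at every order. Rotational symmetry reduces each resonance to a scalar, and in the flat limit this scalar is controlled by the tail of a translated kink.

Two questions remain. The first is whether the kink is also stable for $a\in\mathcal E$. Our argument does not locate this set, beyond showing that it avoids small radii. The second concerns the rate of decay. When $1<\omega<2$, Theorem \ref{main} bounds the time integral of the fourth power of the amplitude by $C\delta^2$. This is the size predicted by the law $(\Gamma t+\delta^{-2})^{-1/2}$ conjectured in \cite{W}, but we have not proved that law pointwise in time. Doing so would require spatially localised data and dispersive estimates on the wormhole.

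\begin{thebibliography}{99}

\bibitem{BC} Bambusi, D. and Cuccagna, S. (2011) On dispersion of small energy solutions of the nonlinear Klein Gordon equation with a potential. Amer. J. Math. {\bf 133}, 1421--1468

\bibitem{BDKK} Bizo\'n, P., Dunajski, M., Kahl, M. and Kowalczyk, M. (2020) Sine--Gordon on a wormhole. arXiv:2012.11141

\bibitem{Bourgain} Bourgain, J. (1993) Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations I. Geom. Funct. Anal. {\bf 3}, 107--156

\bibitem{Bronnikov} Bronnikov, K. A. (1973) Scalar--tensor theory and scalar charge. Acta Phys. Polon. {\bf B4}, 251--266

\bibitem{CLY} Chen, G., Li, Y. and Yang, Z. (2026) Asymptotic stability of moving kinks with an internal mode. arXiv:2611.13279

\bibitem{CM} Cuccagna, S. and Maeda, M. (2024) On the asymptotic stability of ground states of the pure power NLS on the line at 3rd and 4th order Fermi Golden Rule. Preprint

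\bibitem{CMS} Cuccagna, S., Maeda, M. and Scrobogna, S. (2022) Small energy stabilization for 1D nonlinear Klein Gordon equations. arXiv:2206.08012

\bibitem{DM} Delort, J.-M. and Masmoudi, N. (2022) Long--Time Dispersive Estimates for Perturbations of a Kink Solution of One--Dimensional Cubic Wave Equations. EMS Press

\bibitem{Ellis} Ellis, H. G. (1973) Ether flow through a drainhole: a particle model in general relativity. J. Math. Phys. {\bf 14}, 104--118

\bibitem{Kap} Kapitanski, L. V. (1990) Some generalizations of the Strichartz--Brenner inequality. Leningrad Math. J. {\bf 1}, 693--726

\bibitem{KM} Kowalczyk, M. and Martel, Y. (2022) Kink dynamics under odd perturbations for $(1+1)$--scalar field models with one internal mode. Preprint

\bibitem{KMM} Kowalczyk, M., Martel, Y. and Mu\~noz, C. (2017) Kink dynamics in the $\phi^4$ model: asymptotic stability for odd perturbations in the energy space. J. Amer. Math. Soc. {\bf 30}, 769--798

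\bibitem{KMon} Kowalczyk, M. and Monreal, J. (2025) Yang--Mills instanton on a four dimensional wormhole: asymptotic stability in the energy space. arXiv:2511.14880

\bibitem{LP} L\'eger, T. and Pusateri, F. (2021) Internal modes and radiation damping for quadratic Klein--Gordon in 3D. arXiv:2112.13163

\bibitem{LLY} Lei, Z., Liu, J. and Yang, Z. (2023) Energy transfer and radiation in Hamiltonian nonlinear Klein--Gordon equations: general case. arXiv:2307.16191

\bibitem{LPPSS} L\"uhrmann, J., Palacios, J. M., Pusateri, F., Schlag, W. and Shahshahani, S. (2026) Asymptotic stability of the degree--one vortex in the abelian Yang--Mills--Higgs model. arXiv:2608.10610 and arXiv:2608.10608

\bibitem{MM} Manton, N. S. and Merabet, H. (1997) $\phi^4$ kinks -- gradient flow and dynamics. Nonlinearity {\bf 10}, 3--18

\bibitem{MSS} Mockenhaupt, G., Seeger, A. and Sogge, C. D. (1993) Local smoothing of Fourier integral operators and Carleson--Sj\"olin estimates. J. Amer. Math. Soc. {\bf 6}, 65--130

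\bibitem{Rodriguez} Rodriguez, C. (2016) Soliton resolution for equivariant wave maps on a wormhole: I, II. arXiv:1609.08477 and arXiv:1609.08483

\bibitem{Shatah} Shatah, J. (1985) Normal forms and quadratic nonlinear Klein--Gordon equations. Comm. Pure Appl. Math. {\bf 38}, 685--696

\bibitem{SW} Soffer, A. and Weinstein, M. I. (1999) Resonances, radiation damping and instability in Hamiltonian nonlinear wave equations. Invent. Math. {\bf 136}, 9--74

\bibitem{W} Waterhouse, A. (2019) The $\phi^4$ kink on a wormhole spacetime. arXiv:1908.09650

\end{thebibliography}
\end{document}
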